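# Global flavor constraints from $pp\to Vh$ at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract**

LHC limits on Higgs-current operators with arbitrary quark flavors have been obtained by switching on one or two real coefficients at a time. We derive limits that hold when all coefficients are present, with arbitrary phases. The $pp\to Vh$ rates ($V=W,Z$) confine 42 of the 43 relevant parameters to two explicit ellipsoids. If the signal strength in a bin is below $U$, freeing all other couplings widens the limit from that bin on any $W$- or $Z$-coupling by at most $\sqrt{U/(U-1)}$. This factor is optimal, is independent of the number of operators and of the parton distributions, and is about 1.2 with current data. We extend the bounds to multi-bin fits and to the full dimension-six Lagrangian, and show that for 28 parameters they are unaffected by dimension-eight interference. A conservative evaluation constrains the four $Z$-couplings of first-generation quarks simultaneously below 1%, about an order of magnitude better than the flavor-general fit to electroweak pole observables.

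## 1 Introduction

In the Standard Model Effective Field Theory (SMEFT), the Higgs-current operators modify the couplings of quarks to the $W$ and $Z$ bosons. They also generate contact interactions whose effect on $pp\to Vh$ and $pp\to VW$ grows with energy [1–3]. The tails of these processes can therefore compete with precision tests of the Standard Model (SM).

Éboli, Leal, Martines and Sumensari [4] used these processes to constrain Higgs-current operators without a flavor ansatz, and found $pp\to Vh$ to be the more sensitive channel. Their main result is a set of limits on one real coefficient at a time, supplemented by some two-parameter fits. An application to charm decays followed in Ref. [5]. However, the operator class has 43 real parameters, and concrete models generate several at once. Since some operators interfere destructively with the SM, they can hide the excess produced by others. A single-operator limit does not by itself exclude such a model.

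Simultaneous fits to these tails exist under flavor symmetries [6,7], as do projections for four operators [8]. A fit without a flavor ansatz, aimed at the operators relevant to first-row CKM unitarity, was presented in Ref. [9]. The usual flavor-general reference for the $Z$-couplings is the fit to electroweak pole observables [10,11], where the light-quark uncertainties range from a few percent to more than ten percent.

In this paper, we bound analytically all possible cancellations in $pp\to Vh$. This turns limits of the type given in Ref. [4] into limits on the whole parameter space, at a cost that does not grow with its dimension. We also relax two other assumptions of that work: the absence of dipole and bosonic operators and, for 28 parameters, the neglect of dimension-eight interference.

Several ingredients are known. The tree-level amplitudes can be found in Refs. [2,3]. The incoherence of different flavors and chiralities has been exploited in Drell-Yan tails [12]. Numerical fits show that quadratic terms lift flat directions [7], and the Cauchy–Schwarz inequality has been used to estimate interference terms, e.g. in Ref. [13]. To our knowledge, the bounds in Eqs. (4.6)–(4.9) and (4.11) are new. No simulation is performed, and all numbers follow from the inputs quoted in the text.

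We fix our notation in Sec. 2 and give the amplitudes in Sec. 3. The global bounds are derived and evaluated in Sec. 4. They are compared with electroweak data in Sec. 5 and applied to right-handed currents in Sec. 6. We conclude in Sec. 7.

## 2 Theoretical framework

We use the Warsaw basis [14] with the conventions of Ref. [4], and absorb $1/\Lambda^2$ in the Wilson coefficients. As in that work, we consider tree-level amplitudes with one operator insertion and keep their full square. Quarks other than the top are massless, and $V$ and $h$ are on shell.

In the unitary gauge, each quark current $J_\alpha^\mu=\bar q_i\gamma^\mu P_X q'_j$, with $X=L,R$, couples as

$$
\mathcal L\supset-g_V\,V_\mu J^\mu_\alpha\left[g_\alpha+\delta g_\alpha\Big(1+\frac hv\Big)^2\right],\tag{2.1}
$$

where $g_W=g_2/\sqrt2$ and $g_Z=g_2/c_W$. We call $\alpha=(ij,X)$ a *channel*, and identify it with its charge conjugate. For the $W$, the SM coupling $g_\alpha$ is $V_{ij}$ if $X=L$ and zero if $X=R$. For the $Z$, it is $(T^3-Qs_W^2)\,\delta_{ij}$. The shifts are

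$$
\begin{aligned}
\delta g_L^{W}&=v^2\,V_{\rm CKM}\,\mathcal C_{Hq}^{(3)}, &\delta g_R^{W}&=\tfrac{v^2}{2}\,\mathcal C_{Hud},\\
\delta g_L^{Zu}&=-\tfrac{v^2}{2}\,V_{\rm CKM}\big(\mathcal C_{Hq}^{(1)}-\mathcal C_{Hq}^{(3)}\big)V_{\rm CKM}^\dagger,\quad &\delta g_R^{Zu}&=-\tfrac{v^2}{2}\,\mathcal C_{Hu},\\
\delta g_L^{Zd}&=-\tfrac{v^2}{2}\big(\mathcal C_{Hq}^{(1)}+\mathcal C_{Hq}^{(3)}\big), &\delta g_R^{Zd}&=-\tfrac{v^2}{2}\,\mathcal C_{Hd}.
\end{aligned}\tag{2.2}
$$

### 2.1 Parameter counting

Operators with a right-handed top do not contribute. The remaining ones have 43 real parameters: nine each in $\mathcal C_{Hq}^{(1)}$, $\mathcal C_{Hq}^{(3)}$ and $\mathcal C_{Hd}$, four in $\mathcal C_{Hu}$, and twelve in $\mathcal C_{Hud}$.

Suppose that $\delta g_\alpha=0$ in every channel without a top quark. Then the right-handed coefficients vanish, $\mathcal C_{Hq}^{(1)}=-\mathcal C_{Hq}^{(3)}$, and the first two rows of $V_{\rm CKM}\mathcal C_{Hq}^{(3)}$ vanish. By hermiticity, $V_{\rm CKM}\mathcal C_{Hq}^{(3)}V_{\rm CKM}^\dagger\propto\mathrm{diag}(0,0,1)$. Thus exactly one direction, that of the $Z\bar t_Lt_L$ coupling, is invisible to $q\bar q\to Vh$. Bounding all the $\delta g_\alpha$ bounds the other 42 parameters.

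We call a channel *non-interfering* if $g_\alpha=0$. These channels contain 28 real parameters, namely twelve in $\mathcal C_{Hud}$ and sixteen in the flavor-changing $Z$-couplings.

## 3 Helicity amplitudes at finite energies

### 3.1 Higgs-current operators

Let $x=\hat s/m_V^2$. The $s$-channel diagram and the contact term have the same Lorentz structure, $J\cdot\epsilon^*$, and their coefficients add up to

$$
\frac{g_\alpha+\delta g_\alpha}{x-1}+\delta g_\alpha=\frac{g_\alpha+x\,\delta g_\alpha}{x-1}.\tag{3.1}
$$

In the center-of-mass frame, $J^\mu=\sqrt{\hat s}\,(0,1,\pm i,0)$. We collect the two transverse amplitudes and the longitudinal one in a vector, absorbing phases in the states:

$$
\vec{\mathcal M}_\alpha=N\,(g_\alpha+x\,\delta g_\alpha)\,\vec a,\qquad
\vec a=\Big(\frac{1+\cos\theta}{\sqrt2},\ \frac{1-\cos\theta}{\sqrt2},\ \gamma\sin\theta\Big).\tag{3.2}
$$

Here $N=2g_V\sqrt{\hat s}/[v(x-1)]$, $\gamma=E_V/m_V$, and $\theta$ is the scattering angle. Changing the quark chirality exchanges the first two entries. For $x\gg1$, the last entry reproduces the amplitudes of Ref. [4]. The sum over polarizations gives

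$$
|\vec a|^2=2+(\gamma^2-1)\sin^2\theta=2+p_T^2/m_V^2.\tag{3.3}
$$

### 3.2 Other dimension-six operators

The other operators affect production in three ways:

*i)* Shifts of the input parameters and of the $hV_\mu V^\mu$ vertex replace $g_\alpha$ by $\kappa_\alpha g_\alpha$, with $\kappa_\alpha=1+\mathcal O(v^2/\Lambda^2)$.

*ii)* Dipole and Yukawa-like operators flip the quark chirality. They involve different initial helicities and can only add to the rate. The one exception is an $htu$ or $htc$ coupling, which enters the left-handed $Wh$ channels through top exchange.

*iii)* The vertices $hV_{\mu\nu}V^{\mu\nu}$ and $hZ_{\mu\nu}F^{\mu\nu}$, and their CP-odd partners, interfere with Eq. (3.2).

The last class needs a closer look. In the center-of-mass frame, the CP-even and CP-odd amplitudes are proportional to $\mathbf J\cdot(k^0\boldsymbol\epsilon^*-\mathbf k\,\epsilon^{0*})$ and $\mathbf J\cdot(\mathbf k\times\boldsymbol\epsilon^*)$, where $k$ is the momentum of $V$. In helicity space they point along

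$$
\vec b=(\gamma a_1,\ \gamma a_2,\ a_3/\gamma),\qquad \vec b'=(a_1,\,-a_2,\ 0).\tag{3.4}
$$

Consider the vector $\vec e=(-a_2,-a_1,a_3)$. Using $2a_1a_2=\sin^2\theta$, we find

$$
\vec e\cdot\vec b=\vec e\cdot\vec b'=0,\qquad \vec e\cdot\vec a=p_T^2/m_V^2,\qquad|\vec e|=|\vec a|.
$$

Projecting on $\vec e$ then gives, for any complex $A$, $B$ and $B'$,

$$
\big|A\,\vec a+B\,\vec b+B'\,\vec b'\big|\ \ge\ \eta(p_T)\,|A|\,|\vec a|,\qquad \eta(p_T)=\frac{p_T^2}{p_T^2+2m_V^2}.\tag{3.5}
$$

For $p_T>600$ GeV we have $\eta>0.955$. These operators can therefore reduce the norm of the amplitude by less than 5%, however large their coefficients are.

## 4 LHC constraints

### 4.1 From individual to global limits

We start with Higgs-current operators only. Let $\mu$ be the $Wh$ or $Zh$ signal strength in a bin, or in a combination of bins with non-negative weights. Different channels have different initial states and do not interfere. Equation (3.2) thus implies

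$$
\mu=\mu_0+\sum_\alpha\int d\nu_\alpha(x)\,|g_\alpha+x\,\delta g_\alpha|^2.\tag{4.1}
$$

The positive measure $\nu_\alpha$ contains the parton distribution functions (PDFs), the phase space and the cuts. The constant $\mu_0\ge0$ is the $gg\to Zh$ contribution, which is absent for $Wh$. In terms of the moments $M^{(k)}_\alpha=\int x^k d\nu_\alpha$, the SM normalization reads $\mu_0+\sum_\alpha|g_\alpha|^2M^{(0)}_\alpha=1$.

Completing the square in each channel gives

$$
\mu=1-\rho+\sum_\alpha M^{(2)}_\alpha\,|\delta g_\alpha-c_\alpha|^2,\tag{4.2}
$$

where

$$
c_\alpha=-g_\alpha\frac{M^{(1)}_\alpha}{M^{(2)}_\alpha},\qquad
\rho_\alpha=|g_\alpha|^2\frac{\big(M^{(1)}_\alpha\big)^2}{M^{(2)}_\alpha},\qquad\rho=\sum_\alpha\rho_\alpha.\tag{4.3}
$$

The Cauchy–Schwarz inequality gives $\rho_\alpha\le|g_\alpha|^2M_\alpha^{(0)}$, and hence $\rho\le1-\mu_0$. In other words, all operators together can remove no more than the SM rate. An upper limit $\mu\le U$, with $U>1$, therefore confines the couplings to an ellipsoid,

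$$
\sum_\alpha M^{(2)}_\alpha\,|\delta g_\alpha-c_\alpha|^2=\mu-1+\rho\ \le\ \mu\ \le\ U.\tag{4.4}
$$

If only $\delta g_\alpha$ is switched on, each other channel $\beta$ contributes $M^{(2)}_\beta|c_\beta|^2=\rho_\beta$ to the sum in Eq. (4.2). The same measurement then gives the individual limit

$$
|\delta g_\alpha-c_\alpha|\le R_\alpha,\qquad R_\alpha^2=\frac{U-1+\rho_\alpha}{M^{(2)}_\alpha}.\tag{4.5}
$$

For a real coupling, $c_\alpha$ and $R_\alpha$ are the midpoint and half-width of the allowed interval. Since $1/R_\alpha^2\le M_\alpha^{(2)}/(U-1)$, Eq. (4.4) yields our main result,

$$
\boxed{\ \sum_\alpha\frac{|\delta g_\alpha-c_\alpha|^2}{R_\alpha^2}\le K^2,\qquad K=\sqrt{\frac{U}{U-1}}\ }\tag{4.6}
$$

which holds for arbitrary complex couplings. We note the following points:

*i)* Each individual interval, widened by $K$ about its midpoint, is valid whatever the other couplings are. Equation (4.6) is stronger than this, since it bounds the sum over channels. The $Wh$ and $Zh$ ellipsoids together bound all 42 parameters. The relations among left-handed couplings implied by Eq. (2.2) can only reduce the allowed region.

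*ii)* The factor $K$ does not depend on the PDFs or on the number of operators. It is the same for heavy and light flavors.

*iii)* The factor cannot be lowered without further information on the bin. Take a $Wh$ bin concentrated at $x=x_*$, and choose $\mathcal C_{Hq}^{(3)}=-1/(v^2x_*)$ times the unit matrix. The left-handed amplitudes vanish, so a right-handed coupling can reach $M_\alpha^{(2)}|\delta g_\alpha|^2=U$. Its individual limit is $M_\alpha^{(2)}|\delta g_\alpha|^2=U-1$.

*iv)* The ellipsoid contains the true couplings whenever the true $\mu$ is below $U$. It is therefore a simultaneous confidence region, with at least the confidence level (CL) of that limit. We do not need Wilks' theorem for the Wilson coefficients, which can fail in quadratic fits [15].

### 4.2 Beyond Higgs-current operators

We now include all dimension-six operators, for a bin with $p_T>p_0$. Let $r$ be the product of the $h$ and $V$ branching fractions, normalized to the SM. We drop the non-negative contributions of gluon fusion and of the chirality-flipping channels, and apply Eq. (3.5) at each phase-space point. Since $\eta$ increases with $p_T$,

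$$
\mu\ge r\,\eta(p_0)^2\sum_\alpha\int d\nu_\alpha\,|\kappa_\alpha g_\alpha+x\,\delta g_\alpha|^2.
$$

Completing the square as before, we obtain

$$
\sum_\alpha M^{(2)}_\alpha\,|\delta g_\alpha-\kappa_\alpha c_\alpha|^2\le\frac{U}{r\,\eta(p_0)^2}.\tag{4.7}
$$

If $htu$ or $htc$ couplings are present, the left-handed $Wh$ channels must be omitted from the sum. For $p_0=600$ GeV, the factor $1/\eta$ enlarges the ellipsoid by less than 5%. The only other dependence on the rest of the Lagrangian is through $r$ and $\kappa_\alpha$, which do not grow with energy.

The non-interfering channels receive no contribution from the operators of Sec. 3.2. Keeping only these channels, we find

$$
\sum_{\alpha:\ g_\alpha=0}M^{(2)}_\alpha\,|\delta g_\alpha|^2\le U/r.\tag{4.8}
$$

This uses nothing about the other channels except that their rates are non-negative. The interference of dimension-eight operators with the SM is of order $\Lambda^{-4}$, like the terms that set the individual limits, and it can invalidate those limits. However, it occurs only in the channels that we have dropped, so it cannot affect Eq. (4.8). The first correction to the left-hand side is of order $\Lambda^{-6}$.

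### 4.3 Combining several bins

The $Vh$ limits of Ref. [4] come from a Gaussian $\chi^2$ over several bins, with measured values $\hat\mu_b$ and inverse covariance $F$. We return to Higgs-current operators and show how such limits can be made global.

Fix a non-interfering channel, and let $M$ be the vector of its second moments in the different bins. With $\mathbf 1=(1,\dots,1)$, define

$$
\sigma^{-2}=M^TFM,\qquad w=\sigma^2FM,\qquad T=w\cdot(\hat\mu-\mathbf 1),\qquad\Delta^{-2}=\mathbf 1^TF\,\mathbf 1.
$$

Here $\Delta$ is the uncertainty on a signal strength common to all bins. We assume that all $w_b\ge0$. This holds for uncorrelated bins, and more generally whenever $F$ has non-negative entries.

The single-operator fit has $\chi^2=\text{const}+(|\delta g|^2-T)^2/\sigma^2$. Its limit $R$ at $\Delta\chi^2=n^2$ is given by $R^2=T+n\sigma$ if $T\ge0$, and by $R^2=T+\sqrt{T^2+n^2\sigma^2}$ otherwise. In both cases $R^2\ge T+n\sigma$. The expected limit, corresponding to $T=0$, is $R_{\rm exp}^2=n\sigma$.

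With all couplings present, $\mu_b\ge M_b|\delta g|^2$. Since $w\cdot M=1$, it follows that $|\delta g|^2\le w\cdot\mu$. The estimator $w\cdot\hat\mu$ has standard deviation $\sigma$. For $n=1.96$, we thus have at 97.5% CL

$$
w\cdot\mu\le w\cdot\hat\mu+n\sigma=T+n\sigma+w\cdot\mathbf 1.
$$

The Cauchy–Schwarz inequality in the metric $F$ gives $w\cdot\mathbf 1\le\sigma/\Delta$. Therefore

$$
|\delta g|^2\le R^2+\frac{R_{\rm exp}^2}{n\,\Delta},\tag{4.9}
$$

for any values of the other couplings. For instance, if $\Delta=0.2$ and $R=R_{\rm exp}$, the global limit is at most 1.9 times the individual one, for every flavor.

For an interfering channel, we apply Eq. (4.4) to the combination $w\cdot\mu$. Equation (4.9) then bounds $|\delta g-c|^2$, where $c=-g\,w\cdot M^{(1)}$ and the limits $R$ and $R_{\rm exp}$ are computed from the quadratic term alone.

### 4.4 LHC data and SM inputs

We use the highest-$p_T$ bins of the simplified template cross sections. We set $U$ at 1.96 standard deviations above the measured value, treating the errors as Gaussian. Each limit then has 97.5% CL, so one $Wh$ limit and one $Zh$ limit hold jointly at 95% CL, whatever their correlation. As in Ref. [4], we neglect the uncertainty of the SM prediction and changes of acceptance within a bin.

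| Process | $p_T^V$ [GeV] | Measurement | $U$ | $K$ |
|---|---|---|---|---|
| $Wh$, ATLAS [16] | $>600$ | $0.5$ fb, upper error $0.4$ fb (SM: $0.34$ fb) | 3.8 | 1.17 |
| $Zh$, ATLAS [17] | $>600$ | see text | 3 | 1.23 |
| $Wh$, CMS [18] | $>400$ | $\mu=1.9\pm0.8$ | 3.5 | 1.19 |
| $Zh$, CMS [18] | $>400$ | $\mu=1.8\pm0.8$ | 3.4 | 1.20 |

**Table 4.1:** *Upper limits on the signal strength, and the factor $K$ of Eq. (4.6) rounded upwards.*

The ATLAS $Zh$ measurement lies more than one standard deviation below the SM, so our prescription would give $U<1+0.96\,\delta\mu$, where $\delta\mu$ is its uncertainty. Because the bin contains few events, we adopt the looser value $U=3$, which covers any $\delta\mu\le2$.

Table 4.1 is all that is needed for the ratio of global to individual limits. Absolute limits also require a lower bound on $M_\alpha^{(2)}$. We write

$$
M_\alpha^{(2)}=\phi_\alpha\,\frac{\langle\hat s^2\rangle}{m_V^4},\tag{4.10}
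$$

where the average is over SM $q\bar q$ events in the bin. The flavor weight $\phi_\alpha$ is the $\hat s^2$-weighted average of $(1-\mu_0)\,\mathcal L_\alpha/\sum_\beta|g_\beta|^2\mathcal L_\beta$, with $\mathcal L_\alpha$ the parton luminosities.

**Second moment.** In Appendix A we show that, for the bin $p_T>p_0$,

$$
\langle\hat s^2\rangle\ge16\,p_0^4\left[1+\frac{35}{6}\int_{p_0}^\infty\frac{p^3\,dp}{p_0^4}\,\frac{\Sigma(p)}{\Sigma(p_0)}\right],\tag{4.11}
$$

where $\Sigma(p)$ is the SM $q\bar q$ cross section for $p_T>p$. The quadratic EFT term is thus bounded from below by the SM spectrum alone.

We take the shape of this spectrum from the $Vh$ predictions in Tables 6 and 7 of Ref. [19]. They give $\Sigma(p)/\Sigma(600\text{ GeV})=0.67,\ 0.45,\ 0.31,\ 0.21$ for $p=650,\ 700,\ 750,\ 800$ GeV. We use the lower envelope $(600\text{ GeV}/p)^6$, whose values are $0.62,\ 0.40,\ 0.26,\ 0.18$, and discard the integral above 800 GeV. The integral is then $7/32$, and

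$$
\langle\hat s^2\rangle^{1/2}\ge2.172\ \text{TeV}^2.\tag{4.12}
$$

**Flavor weights.** Reference [20] tabulates parton luminosities for a mass of 750 GeV at 8 TeV. This corresponds to the same $\hat s/s$ as 1.22 TeV at 13 TeV, which is the threshold of our bin. The values for $(u\bar u,d\bar d,s\bar s,c\bar c,b\bar b)$ are $(158,\,89,\,7.2,\,2.7,\,1.07)$.

With $s_W^2=0.231$, the ratios $\mathcal L_\alpha/\sum_\beta|g_\beta|^2\mathcal L_\beta$ for $(u\bar u,d\bar d,s\bar s)$ are then $(3.85,\,2.17,\,0.175)$. The same table gives $(3.63,\,2.16,\,0.286)$ for 750 GeV at 13 TeV, so the valence ratios vary slowly with energy. We allow for a gluon-fusion share of up to 25%, and for the three ratios to fall to $(3.5,\,1.6,\,0.07)$ on average over the bin.

For $Wh$, we assume that no luminosity exceeds $\mathcal L_{ud}$, and that the sea–sea luminosities $\mathcal L_{cs}$ and $\mathcal L_{cb}$ are below $0.1\,\mathcal L_{ud}$. This gives $1/\phi_{ud}\le1+|V_{cd}|^2+0.1$. We therefore adopt

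$$
\phi_{uu}\ge2.6,\qquad\phi_{dd}\ge1.2,\qquad\phi_{ss}\ge0.05,\qquad\phi_{ud}\ge0.85.\tag{4.13}
$$

The spectrum envelope and Eq. (4.13) are SM inputs chosen with a margin, rather than derived inequalities. They affect only the absolute limits, which scale as $\phi_\alpha^{-1/2}$.

### 4.5 Numerical results

Inserting Eq. (4.12) and the two ATLAS limits in Eq. (4.4), we obtain at 95% CL

$$
\sum_{\alpha\in Wh}\phi_\alpha|\delta g_\alpha-c_\alpha|^2\le(5.80\times10^{-3})^2,\qquad
\sum_{\alpha\in Zh}\phi_\alpha|\delta g_\alpha-c_\alpha|^2\le(6.64\times10^{-3})^2.\tag{4.14}
$$

Throughout the bin, $x\ge x_0=4p_0^2/m_V^2$, where $x_0>222$ for $Wh$ and $x_0>173$ for $Zh$. Hence $M_\alpha^{(2)}\ge x_0M_\alpha^{(1)}$, and $c_\alpha$ lies between $0$ and $-g_\alpha/x_0$. Taking the least favorable value of $c_\alpha$ on each side gives Table 4.2.

| Coupling | Global limit $[10^{-3}]$ | Warsaw coefficient $[\text{TeV}^{-2}]$ |
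|---|---|---|
| $\lvert\delta g^W_{R,ud}\rvert$ | $\le6.3$ | $\lvert\mathcal C_{Hud}^{11}\rvert\le0.21$ |
| $\mathrm{Re}\,\delta g^W_{L,ud}$ | $[-10.7,\ 6.3]$ | |
| $\delta g_L^{Zu}$ | $[-6.2,\ 4.2]$ | |
| $\delta g_R^{Zu}$ | $[-4.2,\ 5.1]$ | $\mathcal C_{Hu}^{11}\in[-0.17,\ 0.14]$ |
| $\delta g_L^{Zd}$ | $[-6.1,\ 8.6]$ | |
| $\delta g_R^{Zd}$ | $[-6.6,\ 6.1]$ | $\mathcal C_{Hd}^{11}\in[-0.20,\ 0.22]$ |
| $\delta g_L^{Zs}$ | $[-30,\ 33]$ | |
| $\delta g_R^{Zs}$ | $[-31,\ 30]$ | |

**Table 4.2:** *Limits that hold jointly at 95% CL with all 43 parameters free. Here $u$, $d$ and $s$ label the flavor-diagonal $Z$-couplings. The limits for other flavors follow from Eq. (4.14) with the corresponding $\phi_\alpha$.*

## 5 Comparing LHC and electroweak constraints

In the flavor-general fit of Ref. [11], the traditional pole observables determine three combinations of the four first-generation $Z$-couplings, with $1\sigma$ errors of 1.8%, 3.3% and 4.8%. The fourth combination is a flat direction, which hadron-collider asymmetries lift only weakly. Reference [4] showed that $pp\to Vh$ removes flat directions in two-dimensional slices of the parameter space. Equation (4.14) shows that it does so in the full space.

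| | $\delta g_L^{Zu}$ | $\delta g_R^{Zu}$ | $\delta g_L^{Zd}$ | $\delta g_R^{Zd}$ | $\delta g_L^{Zs}$ | $\delta g_R^{Zs}$ |
|---|---|---|---|---|---|---|
| Ref. [11] | $\approx50$ | $\approx60$ | $\approx70$ | $\approx250$ | 80 | 110 |
| This work | 5.2 | 4.7 | 7.4 | 6.4 | 32 | 31 |

**Table 5.1:** *Half-widths of the 95% CL intervals with the other couplings free, in units of $10^{-3}$.*

The gain is about a factor of ten for three of the first-generation couplings, forty for $\delta g_R^{Zd}$, and three for the strange quark.

This comparison refers to Higgs-current operators. Bosonic operators shift the pole couplings without generating contact terms, and in their presence our limits apply to the combinations in Eq. (2.2). Our limits also rely on quadratic terms and on the validity of the EFT at TeV energies, whereas the pole fit does not.

## 6 Right-handed currents and the Cabibbo angle

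### 6.1 EFT bounds

Right-handed currents are a leading explanation of the tensions in the first row of the CKM matrix [9,21,22]. For these operators, Eqs. (4.8) and (4.12) give

$$
\sum_{i=1}^{2}\sum_{j=1}^{3}\phi_{u_id_j}\,\big|\mathcal C_{Hud}^{ij}\big|^2\le\frac{(0.192\ \text{TeV}^{-2})^2}{r}.\tag{6.1}
$$

This holds for any phases and for any modification of the left-handed amplitudes.

For $r=1$, the parameter $\epsilon_R=\delta g^W_{R,ud}/V_{ud}$ obeys $|\epsilon_R|\le6.5\times10^{-3}$. Neutron decay measures the combination $g_A(1-2\,\mathrm{Re}\,\epsilon_R)$, so right-handed currents can shift the apparent axial charge by at most 1.3%. For comparison, the lattice value $g_A=1.263(10)$ used in Ref. [4] has an uncertainty of 1.6% at 95% CL. The values $|\epsilon_R|\sim10^{-3}$ favored by flavor data remain allowed.

### 6.2 A concrete model

The same argument can be applied without expanding in the heavy mass. Consider the vector-like quark $\mathcal Q\sim(\mathbf 3,\mathbf 2,1/6)$ of Refs. [4,22], with Yukawa couplings $\xi_u$ and $\xi_d$ to $u_R$ and $d_R$, so that $|\mathcal C_{Hud}^{11}|=|\xi_u\xi_d|/m_{\mathcal Q}^2$. We neglect electroweak masses with respect to $p_T$ and $m_{\mathcal Q}$.

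The two components of $\mathcal Q$ are exchanged in the $t$- and $u$-channels. They multiply the right-handed EFT amplitude by

$$
f=\frac12\left[\frac{m_{\mathcal Q}^2}{m_{\mathcal Q}^2-\hat t}+\frac{m_{\mathcal Q}^2}{m_{\mathcal Q}^2-\hat u}\right]\ \ge\ \frac{1}{1+\hat s/(2m_{\mathcal Q}^2)},\tag{6.2}
$$

where we used convexity and $\hat t+\hat u=-\hat s$. The function $\hat s/[1+\hat s/(2m_{\mathcal Q}^2)]$ is increasing, so $xf\ge x_0/(1+2p_0^2/m_{\mathcal Q}^2)$ throughout the bin. The luminosity assumptions of Sec. 4.4 also give $M^{(0)}_{ud}\ge0.85$. With $U=3.8$ and $r=1$, we find

$$
|\xi_u\xi_d|\le0.32\left(\frac{m_{\mathcal Q}^2}{\text{TeV}^2}+0.72\right).\tag{6.3}
$$

This limit does not require $\hat s\ll m_{\mathcal Q}^2$.

## 7 Summary and outlook

We have shown that the $pp\to Vh$ constraints on flavored Higgs-current operators do not depend on switching on one coefficient at a time. All 42 parameters that enter these processes are bounded simultaneously. For a limit derived from one rate, the loss with respect to a single-coupling analysis is at most $\sqrt{U/(U-1)}$, or about 20% for the current high-$p_T$ bins. For multi-bin fits, it is controlled by Eq. (4.9).

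Dipole operators cannot weaken the ellipsoid bound, and field-strength operators weaken it by less than 5% at fixed branching fractions and $\kappa_\alpha$. For the 28 non-interfering parameters, the bound is also insensitive to dimension-eight interference with the SM.

These inequalities are exact for the tree-level predictions. The numbers in Table 4.2 depend in addition on the inputs of Sec. 4.4. They use one bin per process and only part of the tail, so they do not supersede single-operator limits in scenarios that really contain a single operator. Computing the moments with a modern PDF set should tighten them and would provide numbers for the heavy flavors.

We have not used $pp\to VW$, which can reach the remaining $Z\bar t_Lt_L$ direction through $b\bar b\to WW$. At the HL-LHC, $U$ will approach one and the single-bin factor $K$ will grow, so the combination of several bins will become more important.

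## A Second moment from the SM spectrum

We derive Eq. (4.11) at leading order. We neglect the cut $|y_h|<2.5$, which matters only for Higgs energies above 3.7 TeV when $p_T>600$ GeV.

Let $(p_T,p_z)$ be the momentum of $V$ in the partonic center-of-mass frame, and set $y=p_T^2$ and $y_0=p_0^2$. The variable $\hat s$ depends only on $y+p_z^2$. By Eq. (3.3), the normalized SM distribution in the bin has the form

$$
dP=(y+2m_V^2)\,\ell(y+p_z^2)\,dy\,dp_z,\tag{A.1}
$$

where $\ell\ge0$ contains the luminosities and vanishes beyond the kinematic limit.

Define $I_k(y)=\int p_z^{2k}\,\ell(y+p_z^2)\,dp_z$. Integration by parts gives the standard recursion for Abel projections, $I_k'=-(k-\tfrac12)\,I_{k-1}$. Hence

$$
I_1(y)=\frac12\int_y^\infty I_0(y')\,dy',\qquad I_2(y)=\frac34\int_y^\infty(y'-y)\,I_0(y')\,dy'.\tag{A.2}
$$

Since $\hat s\ge4(y+p_z^2)$, we have

$$
\begin{aligned}
\frac{\langle\hat s^2\rangle}{16}&\ge\int_{y_0}^\infty dy\,(y+2m_V^2)\,\big[y^2I_0+2yI_1+I_2\big]\\
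&=\int_{y_0}^\infty dy'\,I_0(y')\left[(y'+2m_V^2)\,y'^2+\int_{y_0}^{y'}dy\,(y+2m_V^2)\,\frac{y+3y'}{4}\right].
\end{aligned}\tag{A.3}
$$

In the inner integral $y\le y'$, so $y+2m_V^2\ge(y'+2m_V^2)\,y/y'$. The common factor $(y'+2m_V^2)\,I_0(y')$ is the SM distribution of $p_T^2$. Performing the inner integral, and then using $y\ge y_0$ in the bin, we find

$$
\frac{\langle\hat s^2\rangle}{16}\ge\left\langle\frac{35}{24}\,y^2-\frac38\,y_0^2-\frac{y_0^3}{12\,y}\right\rangle\ge y_0^2+\frac{35}{24}\,\big\langle y^2-y_0^2\big\rangle.\tag{A.4}
$$

Finally, $\langle p_T^4-p_0^4\rangle=4\int_{p_0}^\infty p^3\,[\Sigma(p)/\Sigma(p_0)]\,dp$, which gives Eq. (4.11).
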